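# DEHN SURGERY ALONG SLOPES OF LENGTH AT LEAST SIX

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

A 3-manifold can have a great many descriptions by Dehn surgery. Osoinach [21] even found manifolds which arise from infinitely many different knots in $S^3$. Cooper and Lackenby [9] showed that such behaviour is impossible when the filling slopes are sufficiently long. In this paper, we extend their theorem to the whole range of the '6-theorem', endpoint included.

Unless stated otherwise, our 3-manifolds are compact, connected and orientable, and their boundaries are (possibly empty) unions of tori. We call $X$ *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. A *horoball neighbourhood* of tori $T_1,\dots,T_n\subset\partial X$ is the image of a $\pi_1(X)$-invariant family of horoballs with disjoint interiors, centred at the parabolic points that correspond to these tori. It may have tangencies, and it need not be maximal. The *length* $l(s_i)$ of a slope $s_i$ on $T_i$ is its Euclidean translation length on one of the associated horospheres. We write $X(s_1,\dots,s_n)$ for the Dehn filling, $\Delta(s,s')$ for the intersection number of two slopes, and $|M|$ for the Gromov norm of $M$.

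When all the slopes are longer than $2\pi$, the filling has a negatively curved metric, by a theorem of Gromov and Thurston [5]. A quantitative form of this gives the following result.

**Theorem** (Cooper, Lackenby [Theorem 4.1, 9]). *Fix $M$ and $\epsilon>0$. Up to isometry, there are finitely many ways to write $M$ as $X(s_1,\dots,s_n)$ with $X$ hyperbolic and each $l(s_i)\ge 2\pi+\epsilon$ on some maximal horoball neighbourhood.*

Its proof bounds the volume of $X$ in terms of $M$ and $\epsilon$. Futer, Kalfagianni and Purcell [13] later obtained the explicit estimate
$${\rm Vol}(M)\ge \big(1-(2\pi/\ell)^2\big)^{3/2}\,{\rm Vol}(X),$$
where $\ell>2\pi$ is the least of the slope lengths. Finer information is available for much longer slopes [17], [25]. These results say nothing for $\ell\le 2\pi$. Agol [1] and Lackenby [19] proved that slopes longer than 6 give a filling which, by geometrisation, is hyperbolic. However, their arguments concern surfaces and do not bound the volume of $X$. Our main theorem replaces $2\pi$ by 6 and dispenses with $\epsilon$.

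**Theorem 5.1.** *Fix a 3-manifold $M$. Up to isometry, there are only finitely many hyperbolic 3-manifolds $X$ with slopes $s_1,\dots,s_n$ on distinct boundary tori, such that $X(s_1,\dots,s_n)$ is homeomorphic to $M$ and each $s_i$ has length at least 6 on some horoball neighbourhood of these tori.*

This rests on a volume estimate which is uniform over the whole range.

**Theorem 4.3.** *Let $X$ be hyperbolic, and let $s_1,\dots,s_n$ be slopes on distinct boundary tori, each of length at least 6 on some horoball neighbourhood of these tori. Then*
$${\rm Vol}(X)\le 10^{11}\,|X(s_1,\dots,s_n)|.$$

We have not tried to make the constant small. The point is that it does not degenerate at $2\pi$ or at 6, although a slope of length exactly 6 can give a toroidal manifold [1]. In particular, no such filling is a graph manifold. Hoffman and Purcell [18] had proved this for small Seifert fibred fillings of one-cusped manifolds.

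The following consequence was proved in [9] for $|q|>22$.

**Corollary 5.4.** *A given closed 3-manifold is the result of $p/q$ surgery along a hyperbolic knot $K\subset S^3$, with $p/q$ in lowest terms and $|q|\ge 6$, for only finitely many pairs $(K,p/q)$.*

Much of this gain is due to a theorem of Agol [2]. Combined with [9], it would give $|q|\ge 7$.

Theorem 5.1 is false if 6 is replaced by any number below $10/\sqrt3=5.77\ldots$ (Proposition 6.1). We do not determine the exact threshold between these two values.

The main new ingredient is a CAT(0) metric on the universal cover of the filling, with the lifts of the core curves collapsed to points. A definite proportion of the hyperbolic metric of $X$ survives in it. We use a variant of the convex hull construction of Epstein and Penner [10], whose relevance to non-positive curvature was shown by Charney, Davis and Moussong [7]. Coned-off fillings along slopes longer than $2\pi$, and their Gromov norms, were studied by Fujiwara and Manning [11], [12]. To estimate the Gromov norm, we adapt the barycentre method of Besson, Courtois and Gallot [4]. Lafont and Schmidt [20] used this to straighten simplices, and Connell and Wang [8] localised it to a negatively curved open set.

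Section 2 examines what happens when the horoballs are enlarged until they overlap. Section 3 builds the CAT(0) metric, and Section 4 proves the volume estimate. The finiteness theorems are in Section 5, and the examples with shorter slopes are in Section 6.

## 2. HOW MUCH DO ENLARGED HOROBALLS OVERLAP?

In this section, ${\rm int}(X)=\mathbb H^3/\Gamma$, and $N$ is a horoball neighbourhood of all of $\partial X\neq\emptyset$. We view $\mathbb H^3$ as the hyperboloid $\langle x,x\rangle=-1$, $x_0>0$, in Minkowski space $\mathbb R^{3,1}$.

There is a $\Gamma$-invariant family of future-pointing null vectors $v_i$ such that the lifts of $N$ are the horoballs
$$B_i=\{u_i\le \sqrt3/2\},\qquad\text{where } u_i(x)=-\langle x,v_i\rangle .$$
We will work with the larger horoballs $A_i=\{u_i\le 1\}$, which form a locally finite family. The function $\log u_i$ is the signed distance from $\partial A_i$. So a slope of length $l$ on $\partial B_i$ has length $2l/\sqrt3$ on $\partial A_i$.

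For $x\in\mathbb H^3$, write $v_i=u_i(x)(x+\xi_i)$, where $\xi_i$ is a unit tangent vector at $x$. The Minkowski length $\lambda_{ij}$ of $v_i-v_j$ satisfies
$$\lambda_{ij}^2=-2\langle v_i,v_j\rangle=u_i(x)\,u_j(x)\,|\xi_i-\xi_j|^2 .$$
Take $x$ on the geodesic joining the two centres, with $u_i(x)=u_j(x)$. Then $\lambda_{ij}=2u_i(x)$. Hence $\lambda_{ij}\ge\sqrt3$, and the interiors of $A_i$ and $A_j$ meet exactly when $\lambda_{ij}<2$.

**Lemma 2.1.** *If $u_i(x)\le c$ for $k$ distinct indices $i$, then $c^2\ge 3(k-1)/2k$. In particular, no point lies in four of the $A_i$. A point lying in $A_i\cap A_j\cap A_k$, for distinct $i,j,k$, lies on all three boundaries and equals $(v_i+v_j+v_k)/3$.*

*Proof.* Summing over pairs of the given indices,
$$\frac{3k(k-1)}2\le\sum_{i<j}u_iu_j|\xi_i-\xi_j|^2\le c^2\Big(k^2-\Big|\sum\xi_i\Big|^2\Big).$$
When $k=3$ and $c=1$, equality holds throughout. This forces $u_i=1$ and $\sum\xi_i=0$. $\square$

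This is another form of the estimate behind the 6-theorem [Lemma 3.2, 19]. Now set
$$u=\min_i u_i,\qquad U=\{u>1\},\qquad r=\log u .$$
For $x\in U$, the number $r(x)$ is the distance from $x$ to $\bigcup A_i$. We need to know that $U/\Gamma$ is a substantial part of $X$. The dissection in the following proof is due to Rogers [22].

**Proposition 2.2.** $\displaystyle {\rm Vol}(X)\le 1.7\times10^9\int_{U/\Gamma}\tanh^3 r\; d{\rm vol}.$

*Proof.* It suffices to prove the inequality in each Voronoi cell $\{u=u_i\}$, modulo its stabiliser. Use upper half-space coordinates $(p,z)$ in which $B_i=\{z\ge1\}$. Then $u=\sqrt3/2z$ in the cell.

The cell has the form $\{z\ge\zeta(p)\}$. Its boundary projects to a doubly periodic tiling of the plane by compact convex polygons. Over one polygon, the boundary lies in a hemisphere with centre $c$ and radius $R$. We have $R\le1$, because the hemisphere misses the interior of $B_i$. On this polygon,
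$$Q(p):=1-\zeta(p)^2=(1-R^2)+|p-c|^2 .$$
Each vertex of the cell is equidistant from at least four horoballs. By Lemma 2.1, $u^2\ge9/8$ there, and so $Q\ge1/3$.

Let $p_0$ be the point of the polygon nearest to $c$. For each side, let $p_1$ be its point nearest to $c$, and let $p_2$ be one of its endpoints. The triangles $p_0p_1p_2$, some perhaps degenerate, tile the polygon. By the choice of nearest points, all the products $(p_a-c)\cdot(p_b-c)$ are non-negative. So, in barycentric coordinates,
$$Q(t_0p_0+t_1p_1+t_2p_2)\ge t_2^2\,Q(p_2)\ge t_2^2/3 .$$
Where $t_2\ge0.95$, this gives $\zeta^2\le0.7$. Thus $\zeta^2\le 0.7$ on at least $1/400$ of the area of the plane.

The column above $p$ has volume $1/2\zeta(p)^2$ per unit area, which decreases as $\zeta$ increases. So the columns with $\zeta^2\le0.7$ contain at least $1/400$ of the volume of the cell. In each of them, the part with $z^2\le0.72$ has at least $1-0.7/0.72=1/36$ of the volume. On that part,
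$$\tanh r=\frac{3/4-z^2}{3/4+z^2}\ge\frac1{49}.$$
Finally, $400\cdot36\cdot49^3<1.7\times10^9$. $\square$

## 3. A NON-POSITIVELY CURVED METRIC

We begin with the topological input. It is the argument of [1] and [19], which works equally well at length exactly 6.

**Lemma 3.1.** *Let $X$ be hyperbolic, and let $s_1,\dots,s_n$ have length at least 6 on a horoball neighbourhood of their tori. Then $Z=X(s_1,\dots,s_n)$ contains no essential sphere, disc or annulus. The core of each filling solid torus has infinite order in $\pi_1(Z)$.*

*Proof.* Add small horoball neighbourhoods of the remaining cusps. We use the following inequality of Agol and Lackenby ([Theorem 5.1, 1]; see [Lemmas 2.2 and 3.3, 19] for several cusps). Let $(F,\partial F)\to(X,\partial X)$ be a homotopically incompressible and homotopically $\partial$-incompressible map of a compact connected orientable surface with $\chi(F)<0$. Then the lengths of the curves of $\partial F$ sum to at most $6|\chi(F)|$. This applies in particular to embedded incompressible, $\partial$-incompressible surfaces [Lemma 2.3, 19].

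Suppose that $Z$ contains an essential sphere, disc or annulus. Among surfaces of the first of these types that occurs, choose $S$ to meet the cores in the least number $m$ of points. The usual innermost disc argument makes $F=S\cap X$ incompressible. Since $X$ is hyperbolic, $\chi(F)<0$. Since $\partial X$ consists of tori, $F$ is then $\partial$-incompressible. The inequality gives
$$6m+(\text{length of }\partial S)\le 6\big(m-\chi(S)\big).$$
This is impossible when $\chi(S)>0$. It is also impossible for an annulus, whose boundary has positive length.

If a core has finite order, then [Lemma 2.4, 19] provides a homotopically incompressible and $\partial$-incompressible planar surface. It has $m$ boundary curves which are non-zero multiples of filling slopes, and one further boundary curve. Again its Euler characteristic is negative, and we obtain $6m\le6(m-1)$, a contradiction. $\square$

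We next describe the surfaces which will appear as links of the cone points.

**Definition 3.2.** For $0<\rho\le\pi/6$, let $S(\rho)$ be the disc with metric
$$dt^2+\Big(\frac{\sin t}{\cos\rho}\Big)^2d\theta^2,\qquad 0\le t\le\rho,\quad\theta\in\mathbb R/2\pi\mathbb Z .$$
It is spherical, with a cone point of angle $2\pi/\cos\rho$, and its boundary has length $2\pi\tan\rho$. Let $P$ be a lattice of translations of the Euclidean plane. Take finitely many $P$-orbits of round discs, with disjoint interiors and radii at most $\tan(\pi/6)$. Replace each disc of radius $\tan\rho$ by $S(\rho)$, matching $\theta$ with the polar angle. We call the result a *modified plane*. The lattice $P$ acts on it by isometries.

We return to the notation of Section 2.

**Proposition 3.3.** *There is a locally CAT(0) length metric on ${\rm int}(X)$ which agrees with the hyperbolic metric on $U/\Gamma$. Each end has a neighbourhood of the form $(\Lambda/P)\times(0,t_0)$ with metric $dt^2+t^2g_\Lambda$. Here $P$ is the group of the cusp, and $(\Lambda,g_\Lambda)$ is a modified plane obtained from the corresponding horosphere $\partial A_i$.*

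*Proof.* Let $f=\min(1,u)$, and define the closed convex set
$$C=\{y\in\mathbb R^{3,1}: -\langle y,x\rangle\ge f(x)\text{ for all }x\in\mathbb H^3\}.$$
It contains $\mathbb H^3$ and every $v_i$. It lies in the closed future cone and misses $0$, and it is preserved by adding future-pointing causal vectors. Let $Y$ be the set of timelike points of $\partial C$. Each future timelike ray from $0$ meets $Y$ exactly once. So radial projection is a $\Gamma$-equivariant homeomorphism $Y\to\mathbb H^3$.

Any support plane of $C$ at a point $y\in Y$ has a causal normal $n$. This cannot be null, for then $-\langle\cdot,n\rangle$ would have infimum $0$ on $\mathbb H^3$ and yet be positive at $y$. So $y$ lies in one of the faces
$$F(x)=\{y\in C:-\langle y,x\rangle=f(x)\},\qquad x\in\mathbb H^3 .$$
In particular, $Y$ is spacelike. We give it the induced length metric.

Extend $f$ homogeneously to the future cone. It is then the locally finite minimum of the concave functions $\sqrt{-\langle x,x\rangle}$ and $-\langle x,v_i\rangle$, and $F(x)$ is its superdifferential at $x$. Hence $F(x)$ is the convex hull of those $v_i$ with $u_i(x)=f(x)$, together with $x$ itself if $u(x)\ge1$.

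Call $[v_i,v_j]$ an *edge* if $\lambda_{ij}<2$. The circle $\partial A_i\cap\partial A_j$ then lies in $\overline U$, by Lemma 2.1. That lemma also lists the possible faces, and shows that $Y\cup\{v_i\}$ is the union of the following pieces:

(a) the set $U$;

(b) the segments $[x,v_i]$, for $x\in\partial A_i\cap\overline U$;

(c) the triangles with vertices $x,v_i,v_j$, where $[v_i,v_j]$ is an edge and $x\in\partial A_i\cap\partial A_j$.

Indeed, if $x$ lies on three horospheres, then $F(x)$ is a triangle with centroid $x$, and so is a union of three pieces of type (c). If $x$ is a point of tangency of $A_i$ and $A_j$, then it is the midpoint of $[v_i,v_j]$. If $u(x)<1$, then $F(x)$ is a vertex $v_i$ or an edge. Note that the metric on $U\subset Y$ is the hyperbolic one.

*Claim 1. Away from the edges, $Y$ is locally CAT(0).*

A point $y\in Y$ which is not on an edge is a convex combination of some $x\in\overline U$ and some of the $v_i$, with positive weight on $x$. Every support plane at $y$ therefore contains $x$, and so is the tangent plane of $\mathbb H^3$ at $x$. Thus $y$ determines $x$, and the support plane at $y$ is unique.

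The edges form a closed subset of $Y$. So near $y$, the hypersurface $Y$ is the graph of a $C^1$ convex function with gradient of norm less than 1. Extend this function to $\mathbb R^3$ by taking the supremum of its tangent affine functions over a small closed ball, and then mollify it. We obtain smooth convex functions with gradient norms uniformly less than 1. Their graphs are complete and simply connected. They have non-positive curvature, by the Gauss equation for spacelike hypersurfaces, and so they are CAT(0). Their metric tensors converge uniformly to that of $Y$ near $y$. The claim follows, since the CAT(0) inequality passes to limits [II.3.10, 6].

*Claim 2. Along the edges, $Y$ is locally CAT(0).*

For an edge $[v_i,v_j]$, write $\lambda_{ij}=2\cos\rho$. Then $0<\rho\le\pi/6$. Put $m=(v_i+v_j)/2$ and $e=(v_j-v_i)/\lambda_{ij}$, so that $\langle m,m\rangle=-\cos^2\rho$. The circle $\partial A_i\cap\partial A_j$ is
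$$x(\theta)=\frac{m}{\cos^2\rho}+(\tan\rho)\,w(\theta),$$
where $w(\theta)$ is the unit circle in the orthogonal complement of $v_i$ and $v_j$. Thus $x(\theta)-m=(\sin\rho)\,\nu(\theta)$, where $\nu$ is a unit spacelike vector orthogonal to $e$, and $|\nu'|=1/\cos\rho$.

The triangles (c) on this edge consist of points $m+ae+b\nu(\theta)$. They fill a neighbourhood of the open edge, on which the metric is
$$da^2+db^2+\frac{b^2}{\cos^2\rho}\,d\theta^2 .$$
This is the product of a line and a flat cone of angle $2\pi/\cos\rho>2\pi$, which proves the claim.

*Claim 3. The ends have the stated form.*

Let $\Lambda$ be the set of unit vectors at $v_i$ which point along the pieces (b) and (c). The pieces (b) contribute the vectors $x-v_i$. These form an isometric copy of the horosphere $\partial A_i$, with the open discs $\partial A_i\cap{\rm int}(A_j)$ removed. The discs are disjoint by Lemma 2.1, and the formula for $x(\theta)$ shows that they have radius $\tan\rho$.

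The triangles on the edge $[v_i,v_j]$ contribute the vectors $(\cos\tau)\,e+(\sin\tau)\,\nu(\theta)$, for $0\le\tau\le\rho$. These form a copy of $S(\rho)$, with boundary $x(\theta)-v_i$. Different pieces meet only along their boundaries, because a point off the edges determines $x$. So $\Lambda$ is a modified plane.

For $n\in\Lambda$ and $0<t<1$, the point $v_i+tn$ lies in $Y$, since the triangles (c) have an obtuse angle at $x$. These points form an open subset of $Y$, by invariance of domain, and the metric there is $dt^2+t^2g_\Lambda$.

The number $h=-\langle n,v_i\rangle$ is either $1$ or $\cos(\rho-\tau)$, and so it lies in $[\sqrt3/2,1]$. The value of $u_i$ at the radial projection of $v_i+tn$ is $th/\sqrt{2th-t^2}$. This tends to $0$ uniformly as $t\to0$. Hence, for small $t_0$, the sets $\Lambda\times(0,t_0)$ are disjoint and cover neighbourhoods of the ends of $Y/\Gamma\cong{\rm int}(X)$. $\square$

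The number 6 enters in the next proposition. A slope of length 6 on $N$ has length $4\sqrt3$ on $\partial A_i$.

**Proposition 3.4.** *Let $\Lambda$ be a modified plane, and let $s\in P$ be a translation of Euclidean length at least $4\sqrt3$. Then the cylinder $\Lambda/\langle s\rangle$ is CAT(1).*

*Proof.* Choose $s'\in P$ independent of $s$. Any bounded subset of the cylinder embeds isometrically in the torus $\Lambda/P'$, where $P'=\langle s,ks'\rangle$ and $k$ is large. Also, for large $k$, every non-zero element of $P'$ has length at least $4\sqrt3$. It suffices to show that these tori are CAT(1).

We may assume that the closed discs are disjoint. For if we multiply each $\rho$ by $1-\epsilon$ and keep the centres fixed, then a radial reparametrisation identifies the new torus with the old one. Its bi-Lipschitz constant tends to 1 as $\epsilon\to0$, and the CAT(1) condition passes to the limit.

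Near each disc, the metric is now $dt^2+w(t)^2d\theta^2$, with $w(t)=\sin t/\cos\rho$ for $t\le\rho$ and $w(t)=\tan\rho+t-\rho$ for $t\ge\rho$. This function is $C^{1,1}$ and satisfies $w''+w\ge0$. Mollifying $w$ shows that the metric is locally CAT(1) along the boundary circle. It is so at the centre too, since the cone angle exceeds $2\pi$. By [II.4.16, 6], we need only show that each closed geodesic $\gamma$ has length $L\ge2\pi$.

The curve $\gamma$ is $C^1$ away from the cone points. It consists of straight segments, alternating with passages through copies of $S(\rho)$. Consider one passage. Let $2a$ be its length, and let $\beta\le\pi/2$ be the angle which it makes with the boundary circle at each end. Let $2\psi\le\pi$ be the angle which its endpoints subtend at the centre of the original Euclidean disc.

Suppose that the passage misses the cone point. Then it subtends an angle $2\omega<\pi$ there, and $\psi=\omega\cos\rho$. Spherical trigonometry gives
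$$\sin a=\sin\rho\,\sin\omega,\qquad \tan a=\tan\rho\,\sin\beta,\qquad\tan\beta=\cos\rho\,\tan\omega .$$
By convexity of the tangent, $\tan(\omega\cos\rho)\le\cos\rho\tan\omega$. Therefore
$$\omega\cos\rho\le\psi\le\beta\le\omega .$$

Suppose instead that the passage meets the cone point. Then $a=\rho$ and $\beta=\pi/2$, and we set $\omega=\pi/2$. The first two trigonometric identities still hold. So does the chain of inequalities, because a geodesic makes an angle of at least $\pi$ on each side of the cone point.

Replace every passage by the Euclidean chord with the same endpoints. This gives a closed polygon $\gamma'$ in the flat torus $\mathbb R^2/P'$. Since $a\le\pi/6$, each chord has length
$$2\tan\rho\,\sin\psi\le2\tan a\le\frac{2\sqrt3}{\pi}\cdot2a .$$
If $\gamma'$ is homotopically non-trivial, it follows that $4\sqrt3\le(2\sqrt3/\pi)L$. Hence $L\ge2\pi$.

Otherwise, $\gamma'$ lifts to a closed polygon in the plane, whose exterior angles sum to at least $2\pi$. The two exterior angles at the ends of a chord sum to
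$$2(\beta-\psi)\le2\omega(1-\cos\rho)\le\pi\sin\omega\,(1-\cos\rho)=\pi\sin a\,\tan(\rho/2)<2a .$$
Once more, $L\ge2\pi$. $\square$

Now let $M=X(s_1,\dots,s_n)$ be closed, with each $l(s_i)\ge6$ on $N$. Remove the preimage of the cores from the universal cover $\widetilde M$. What remains covers ${\rm int}(X)$, and we give it the lift of the metric in Proposition 3.3. Let $W$ be its completion.

**Theorem 3.5.** *The space $W$ is CAT(0). There is a $\pi_1(M)$-equivariant map $\widetilde M\to W$ which collapses each component of the preimage of the cores to a point, and is a homeomorphism elsewhere.*

*Proof.* By Lemma 3.1, the kernel of $\pi_1(T_i)\to\pi_1(M)$ is generated by $s_i$. So each end of $X$ lifts to copies of $(\Lambda/\langle s_i\rangle)\times(0,t_0)$. The rest of $X$ is compact, and so the completion adds exactly one point to each copy. This gives the required map.

Near an added point, $W$ is the Euclidean cone over $\Lambda/\langle s_i\rangle$. This cone is CAT(0), by Proposition 3.4 and Berestovskii's theorem [II.3.14, 6]. Elsewhere $W$ is locally CAT(0), by Proposition 3.3.

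Any loop in $W$ can be pushed off the cone points. The fundamental group of their complement is generated by conjugates of lifts of the $s_i$, and these are trivial in $W$. So $W$ is simply connected, and the Cartan–Hadamard theorem [II.4.1, 6] applies. $\square$

## 4. ESTIMATES OF VOLUME AND GROMOV NORM

Geodesic simplices are awkward in $W$, which has flat regions and is not locally compact. We use barycentres instead, and measure only the part of a simplex that lies in the hyperbolic region. Let $U_W\subset W$ be the preimage of $U/\Gamma$. Write $\kappa=\tanh r$ on $U_W$, and $d_p=d(p,\cdot)$ on $W$.

**Lemma 4.1.** *Let $x\in U_W$ and $p\in W-\{x\}$. Then $d_p$ is differentiable at $x$, with gradient a unit vector $\xi$, and*
$$d_p(\exp_xv)\ge d_p(x)+\langle\xi,v\rangle+\tfrac12\kappa(x)\big(|v|^2-\langle\xi,v\rangle^2\big)+o(|v|^2).$$

*Proof.* The open hyperbolic ball of radius $r(x)$ maps into $W$ by a local isometry, taking its centre to $x$. Local geodesics in $W$ are geodesics, and so this map is an isometric embedding with convex image. If $p$ lies in the ball, the result follows from the formula for the Hessian of hyperbolic distance, since $\coth\ge1$.

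Otherwise, fix $r'<r(x)$, and let $x'$ be the point of $[x,p]$ at distance $r'$ from $x$. Let $\Pi$ be a small totally geodesic disc centred at $x'$ and perpendicular to $[x,p]$. Angle comparison at $x'$ gives $d_p\ge d_p(x')$ on $\Pi$. Geodesics vary continuously with their endpoints, and so $[y,p]$ crosses $\Pi$ when $y$ is near $x$. Hence
$$d_p(x')+d(y,\Pi)\le d_p(y)\le d_p(x')+d(y,x').$$
Both bounds are smooth near $x$, and they agree there to first order. The Hessian of the lower one at $x$ is $(\tanh r')(|v|^2-\langle\xi,v\rangle^2)$. Now let $r'\to r(x)$. $\square$

Fix $\delta>0$ and set $\phi(d)=d+\delta d^2$. Given $p_0,\dots,p_k\in W$ and a point $t$ of the standard $k$-simplex, define
$$F_t=\sum_it_i\,\phi\circ d_{p_i}.$$
As $W$ is CAT(0), the function $F_t(\gamma(s))-\delta s^2$ is convex along every unit speed geodesic $\gamma$. So $F_t$ has a unique minimum point $\sigma(t)$, and
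$$F_t(y)-F_t(\sigma(t))\ge\delta\,d(y,\sigma(t))^2 .$$
We call $\sigma$ the *straight simplex* on $p_0,\dots,p_k$. This construction commutes with isometries and with passing to faces.

Suppose that the $p_i$ are within distance $R$ of each other. Nearest point projection to the ball of radius $R$ about $p_0$ does not increase $F_t$, and so $\sigma$ lies in this ball. On the ball,
$$1\le\phi'\circ d_{p_i}\le\Phi:=1+4\delta R .$$
Adding the growth inequalities for $t$ and $t'$ gives $2\delta\, d(\sigma(t),\sigma(t'))\le\Phi\sum|t_i-t'_i|$. Thus $\sigma$ is Lipschitz.

**Proposition 4.2.** *Every straight 3-simplex $\sigma$ as above satisfies*
$$\int_{\sigma^{-1}(U_W)}(\kappa\circ\sigma)^3\,|{\rm Jac}\,\sigma|\le3\sqrt3\,\pi^2\,\Phi^{3/2}.$$

*Proof.* Reparametrise by $t_i=a_i^2$, where $a$ lies in the positive orthant of the unit 3-sphere. This orthant has volume $\pi^2/8$. It therefore suffices to show that $\kappa^3|{\rm Jac}\,\sigma|\le24\sqrt3\,\Phi^{3/2}$ almost everywhere.

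Consider an interior point $a$ with $x=\sigma(a)\in U_W$, at which $\sigma$ has an invertible derivative $J$. We may assume that $x$ is none of the $p_i$, since the Jacobian vanishes almost everywhere on the preimage of a point. Let $\xi_i$ be the gradient of $d_{p_i}$ at $x$, and put
$$\phi_i'=\phi'(d_{p_i}(x)),\qquad w=\sum a_i^2\phi_i'\ge1,\qquad H=\frac1w\sum a_i^2\phi_i'\;\xi_i\otimes\xi_i .$$
Then $H$ is positive semi-definite with trace 1. Since $x$ minimises $F_a$, we have $\sum a_i^2\phi'_i\xi_i=0$. Lemma 4.1 and the convexity of $\phi$ now give
$$F_a(\exp_xv)-F_a(x)\ge\tfrac12\kappa w\,\langle(I-H)v,v\rangle+o(|v|^2).$$

Let $a(s)$ be a curve with $a(0)=a$ and initial velocity $\alpha$. Put $x(s)=\sigma(a(s))$ and $v=J\alpha$. Since $x(s)$ minimises $F_{a(s)}$,
$$F_a(x(s))-F_a(x)\le(F_a-F_{a(s)})(x(s))-(F_a-F_{a(s)})(x)=-s^2\langle L\alpha,v\rangle+o(s^2),$$
where $L\alpha=2\sum a_i\alpha_i\phi_i'\xi_i$. Comparing the two estimates, we find that $E=-LJ^{-1}$ satisfies
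$$\langle Ev,v\rangle\ge\tfrac12\kappa w\,\langle(I-H)v,v\rangle\qquad\text{for all }v .$$

If $H$ had rank one, then all the $\xi_i$ would be parallel, and a non-zero $v$ perpendicular to them would violate this inequality. So $I-H$ is positive definite. The determinant of a real matrix is at least that of its symmetric part, when the latter is positive definite. Hence
$$\det E\ge(\kappa w/2)^3\det(I-H).$$
By the Cauchy–Schwarz inequality, $LL^T\le4\Phi wH$. So $|\det L|\le8(\Phi w)^{3/2}(\det H)^{1/2}$. Since $w\ge1$, we obtain
$$\kappa^3|\det J|\le64\,\Phi^{3/2}\,\frac{(\det H)^{1/2}}{\det(I-H)}.$$

The last fraction is at most $3\sqrt3/8$. This is the three-dimensional case of an inequality in [4]. To see it, let $e_2$ and $e_3$ be the elementary symmetric functions of the eigenvalues of $H$. As the trace is 1, we have $e_2\ge9e_3$ and $e_2^2\ge3e_3$. Therefore
$$\det(I-H)=e_2-e_3\ge\tfrac89e_2\ge\tfrac89\sqrt{3e_3}.\qquad\square$$

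**Theorem 4.3.** *Let $X$ be hyperbolic, and let $s_1,\dots,s_n$ be slopes on distinct boundary tori, each of length at least 6 on some horoball neighbourhood of these tori. Then*
$${\rm Vol}(X)\le 10^{11}\,|X(s_1,\dots,s_n)|.$$

*Proof.* If $X$ is closed, this follows from the formula ${\rm Vol}(X)=v_3|X|$, where $v_3<2$ is the volume of a regular ideal tetrahedron [Chapter 6, 24]. Otherwise, add small horoball neighbourhoods of any unfilled cusps, and fill these along slopes of length at least 6. Dehn filling does not increase the Gromov norm [6.5.2, 24]. So we may assume that $M=X(s_1,\dots,s_n)$ is closed.

Let $\sum c_j\tau_j$ be a real fundamental cycle of $M$. Lift each $\tau_j$ to $\widetilde M$, map it to $W$, and let $\sigma_j$ be the straight simplex on the resulting vertices. There are finitely many of these. So we may choose $\delta$ small enough that $3\sqrt3\,\pi^2\Phi^{3/2}\le52$ for all of them.

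Let $\bar\sigma_j$ be the projection of $\sigma_j$ to $W/\pi_1(M)$. The geodesic homotopy from a simplex to its straightening is equivariant and compatible with faces. Thus $\sum c_j\bar\sigma_j$ is a cycle representing the image of $[M]$. By Theorem 3.5, it has local degree $\pm1$ at each point of $U/\Gamma$.

The maps $\bar\sigma_j$ are Lipschitz. So, for almost every $x\in U/\Gamma$, each point of $\bar\sigma_j^{-1}(x)$ is an interior point at which $\bar\sigma_j$ has an invertible derivative. These points are then finite in number, and each contributes $\pm c_j$ to the local degree. Hence
$$1\le\sum_j|c_j|\;\#\,\bar\sigma_j^{-1}(x).$$
Multiply by $\kappa(x)^3$ and integrate. The area formula and Proposition 4.2 give
$$\int_{U/\Gamma}\tanh^3r\;d{\rm vol}\le52\sum_j|c_j| .$$
Take the infimum over fundamental cycles, and apply Proposition 2.2. Since $52\times1.7\times10^9<10^{11}$, the theorem follows. $\square$

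## 5. APPLICATIONS TO DEHN SURGERY

We can now prove the main result.

**Theorem 5.1.** *Fix a 3-manifold $M$. Up to isometry, there are only finitely many hyperbolic 3-manifolds $X$ with slopes $s_1,\dots,s_n$ on distinct boundary tori, such that $X(s_1,\dots,s_n)$ is homeomorphic to $M$ and each $s_i$ has length at least 6 on some horoball neighbourhood of these tori.*

We follow the strategy of [9], which uses two results of Jørgensen and Thurston ([Chapters 5 and 6, 24], [Chapter E, 3]). Call a sequence of fillings along a fixed collection of tori *divergent* if, on each of these tori, no slope is used twice.

(i) Consider a divergent sequence of fillings along a non-empty collection of cusps of a hyperbolic manifold. These fillings are eventually hyperbolic. Their Gromov norms are then less than that of the unfilled manifold, and converge to it.

(ii) A sequence of hyperbolic manifolds of bounded volume has a subsequence which converges geometrically to a hyperbolic manifold $X_\infty$ of finite volume. Any sequence with such a limit has a subsequence that is a divergent sequence of fillings of $X_\infty$, along a possibly empty collection of tori. The induced representations of $\pi_1(X_\infty)$ converge, after conjugation, to its complete holonomy.

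In [9], the purpose of $\epsilon$ is to keep a partial filling of $X_\infty$ hyperbolic. For us, that filling may be toroidal. The following lemma deals with this.

**Lemma 5.2.** *Suppose that $Z$ contains no essential sphere, disc or annulus. Let $Z_k$ be a divergent sequence of fillings of $Z$ along a non-empty collection of tori. Then $|Z_k|$ takes infinitely many values.*

*Proof.* Since $Z$ is Haken, it can be cut along incompressible tori into hyperbolic and Seifert fibred pieces. Take a minimal such decomposition. The manifold $Z$ is not a solid torus or $T^2\times I$. So a Seifert fibred piece containing a component of $\partial Z$ would contain a vertical annulus, with both ends on that component, which is essential in $Z$. Hence every piece meeting $\partial Z$ is hyperbolic.

By (i), these pieces remain hyperbolic after the $k$th filling, for large $k$. The cutting tori therefore remain incompressible. The Gromov norm is additive under cutting along incompressible tori [23]. So $|Z_k|<|Z|$ for large $k$, and $|Z_k|\to|Z|$, again by (i). $\square$

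*Proof of Theorem 5.1.* Suppose that $M$ has infinitely many distinct descriptions of the given form, with hyperbolic manifolds $X_k$ and horoball neighbourhoods $N_k$. By Theorem 4.3, the volumes of the $X_k$ are bounded. Pass to a subsequence as in (ii). Then $M$ is a filling of $X_\infty$, first along the slopes which yield $X_k$, and then along the given slopes on $\partial X_k$.

After passing to a further subsequence, the same tori of $X_\infty$ are filled for every $k$. We may also assume that, on each of them, the slope is either constant or never repeated. The constant slopes are all among the given slopes on $\partial X_k$. Let $Z$ be the result of filling $X_\infty$ along the constant slopes. Not all the slopes are constant, since the descriptions are distinct. Thus $M$ occurs as every term of a divergent sequence of fillings of $Z$, along a non-empty collection of tori.

*Claim. The constant slopes have length 6 on some horoball neighbourhood in $X_\infty$.*

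A parabolic isometry determines a unique horoball on whose boundary it translates by 6, and this horoball varies continuously with the isometry. Let $g\in\pi_1(X_\infty)$ be conjugate to a constant slope. Its image in $\pi_1(X_k)$ is parabolic, and so determines a horoball $B_k(g)$. This lies inside a lift of $N_k$, because the slope has length at least 6 on $N_k$. By (ii), $B_k(g)$ converges to the corresponding horoball $B_\infty(g)$ for $X_\infty$.

If $B_\infty(g)$ and $B_\infty(g')$ have different centres, then so do $B_k(g)$ and $B_k(g')$ for large $k$. The latter horoballs then have disjoint interiors, and so the same is true in the limit. This proves the claim.

By the claim and Lemma 3.1, $Z$ contains no essential sphere, disc or annulus. Lemma 5.2 now says that $|M|$ takes infinitely many values, which is absurd. $\square$

The next theorem was proved in [Theorem 4.6, 9] for $\Delta(s_1,s_2)>22$. We use two further results.

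The first is due to Agol [2]; see also the introduction of [14]. If a complete orientable hyperbolic 3-manifold has a maximal rank two horocusp of volume less than $\pi$, then the manifold has finite volume.

The second is due to Gordon [15]; see also the survey [16]. If a hyperbolic manifold has at least two boundary tori, then two slopes on one of them which give non-hyperbolic fillings have intersection number at most 5.

Our argument is modelled on Agol's treatment of exceptional fillings in [2], with Theorem 5.1 in place of the 6-theorem.

**Theorem 5.3.** *Fix $M_1$ and $M_2$. Up to isometry, there are only finitely many hyperbolic manifolds $X$ with slopes $s_1,s_2$ on one boundary torus, such that $\Delta(s_1,s_2)\ge6$ and $X(s_i)$ is homeomorphic to $M_i$ for $i=1,2$.*

*Proof.* Measure lengths on the maximal horoball neighbourhood of the given torus. By Theorem 5.1, only finitely many pairs $(X,s_1)$ have $l(s_1)\ge6$. For each such $X$, there are finitely many choices of $s_2$. This follows from Theorem 5.1 again, as only finitely many slopes are shorter than 6. The same applies with the indices exchanged.

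So if the theorem fails, there is an infinite sequence of distinct examples $X_k$ in which both slopes are shorter than 6. The area of the cusp torus is then at most $l(s_1)l(s_2)/\Delta(s_1,s_2)<6$. Hence the maximal horocusp has volume less than 3.

Every slope on a maximal cusp has length at least 1, and so the cusp lattices range over a compact set. Base each $X_k$ at a point at depth 1 in the horocusp, where the injectivity radius is bounded below. A subsequence converges geometrically to a complete hyperbolic manifold. The horocusps converge to a maximal horocusp in the limit, of volume at most $3<\pi$. By Agol's theorem, the limit $X_\infty$ has finite volume.

By (ii), we may assume that the $X_k$ are a divergent sequence of fillings of $X_\infty$. Since the cusp lattices converge, we may also assume that $s_1$ and $s_2$ are fixed slopes on $\partial X_\infty$. The examples are distinct, and so at least one other torus is filled to give $X_k$. By Gordon's theorem, $X_\infty(s_i)$ is hyperbolic for some $i$. But $M_i$ is then every term of a divergent sequence of fillings of $X_\infty(s_i)$, contrary to (i). $\square$

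**Corollary 5.4.** *A given closed 3-manifold is the result of $p/q$ surgery along a hyperbolic knot $K\subset S^3$, with $p/q$ in lowest terms and $|q|\ge 6$, for only finitely many pairs $(K,p/q)$.*

*Proof.* The slope $p/q$ meets the meridian $|q|$ times. Apply Theorem 5.3 with $M_1=S^3$. $\square$

## 6. CAN THE NUMBER 6 BE LOWERED?

The following examples show that it cannot be lowered by more than about 4 per cent. They combine a construction of Hoffman and Purcell with twisting along an annulus, the device used by Osoinach [21].

**Proposition 6.1.** *For each $\ell<10/\sqrt3$, some 3-manifold $M$ has infinitely many descriptions $X(s_1,\dots,s_n)$, distinct up to isometry, with $X$ hyperbolic and each $l(s_i)>\ell$ on some horoball neighbourhood.*

*Proof.* By [Theorem 2.1 and Proposition 3.1, 18], there is a hyperbolic manifold $X$ containing a properly embedded planar surface with the following properties. Its boundary curves $s_1,\dots,s_n$, where $n\ge3$, lie on distinct tori $T_1,\dots,T_n$. They all have length more than $\ell$ on some horoball neighbourhood of these tori.

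In $Z=X(s_3,\dots,s_n)$, the surface caps off to an annulus joining $T_1$ to $T_2$. Twisting along this annulus is a homeomorphism $h$ of $Z$, which acts on $T_i$ as a Dehn twist along $s_i$, for $i=1,2$. Pick slopes $t_i\ne s_i$ on these two tori. The manifolds
$$X\big(h^k(t_1),h^k(t_2),s_3,\dots,s_n\big),\qquad k\in\mathbb N,$$
are all homeomorphic. The slopes $h^k(t_i)$ are distinct, and so are longer than $\ell$ for large $k$. As $X$ has a finite isometry group, this gives infinitely many descriptions. $\square$

Let $\ell_0$ be the infimum of the numbers which can replace 6 in Theorem 5.1. We have proved that
$$10/\sqrt3\le\ell_0\le6,$$
but we do not know the value of $\ell_0$. Our method has no room to spare. A row of six tangent copies of $S(\pi/6)$ spans a translation of length exactly $4\sqrt3$, and gives a loop of length exactly $2\pi$ in Proposition 3.4. At the other end, Hoffman and Purcell conjecture that $10/\sqrt3$ is optimal for their planar surfaces [Conjecture 1.2, 18].
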